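\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FD}{\mathrm{OPT}_{\mathrm{FD}}}
\newcommand{\Rew}{\mathrm{Rew}}
\newcommand{\sr}{\sigma_r}
\newcommand{\sC}{\sigma_c}
\newcommand{\rmax}{r_{\max}}
\newcommand{\Glo}{G_{\mathrm{lo}}}
\newcommand{\Ghi}{G_{\mathrm{hi}}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pacer}{\textsc{Pacer}}
\newcommand{\Campaign}{\textsc{Campaign}}

\title{Optimal Competitive Ratios for\\ Approximately Stationary Bandits with Knapsacks}
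\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bandits with Knapsacks in the approximately stationary model of Fikioris and Tardos. There are $T$ rounds and $d$ resources, each with budget $\rho T$, and an adaptive adversary may vary the expected rewards and consumptions by factors of up to $1/\sr$ and $1/\sC$. What fraction of the optimum can an algorithm guarantee, if it must also keep the optimal fraction $\rho$ on arbitrary inputs? The known upper and lower bounds differ by a factor of order up to $1/\sqrt\rho$.

We show that for all values of the parameters the answer is
\[
\Theta\Big(\rho+\sr\sC+\min\Big\{\frac{\sr}{d},\ \sqrt{\frac{\sr\rho}{\ln 2d}}\Big\}\Big),
\]
and that it is attained by one algorithm that knows neither $\sr$ nor $\sC$. We also find the exact ratio in the limit of many resources, and for one resource whenever the earlier upper bound is at most $1/2$. Finally, if $\sr\sC$ is known, giving up one percent of the adversarial guarantee raises the ratio to $\Omega(1/\ln(2d/(\sr\sC)))$.
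\end{abstract}

\section{Introduction}

Many repeated decisions, such as bidding, pricing and ad allocation, require us to learn which actions are good while spending limited resources. The standard model is \emph{Bandits with Knapsacks} (BwK)~\cite{BKS18}. In each of $T$ rounds we play one of $K$ actions, receive its reward, and consume some amount of each of $d$ resources. Every resource has budget $B=\rho T$, and we compete with the best fixed distribution over actions.

The two extreme cases are well understood. For i.i.d.\ inputs we can earn the optimum up to an additive $o(T)$. For adversarial inputs and constant $\rho$ we can earn a $\rho$ fraction of it, and no more. A single algorithm achieves both guarantees~\cite{BG19,CCK22}. However, budgets are usually tight, so $\rho$ is small, and inputs are seldom exactly i.i.d. In that situation these results promise very little.

Fikioris and Tardos~\cite{FT23} proposed a model for the cases in between. An adversary is \emph{$(\sr,\sC)$-stationary} if each action's expected reward always stays above $\sr$ times its maximum over the rounds, and its expected consumption of each resource stays above $\sC$ times its maximum. The adversary is otherwise unrestricted and may be adaptive. Call an algorithm \emph{robust} if it has the optimal ratio $\rho$ against every adversary. Let $\alpha^*=\alpha^*(\rho,\sr,\sC,d)$ be the best ratio of a robust algorithm against $(\sr,\sC)$-stationary adversaries. The bounds of~\cite{FT23} can be written as $L\le\alpha^*\le U$, where
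\begin{equation}\label{eq:FT}
L:=\rho+\sr(\sC-\rho)^+,\qquad
U:=\min_{z\in[\rho,1]}\Big\{z+\sr(1-z)\max\Big\{\frac{\rho}{z},\sC\Big\}\Big\}.
\end{equation}
These agree up to constants when $\sr\le\rho$ or $\sr\sC^2\ge\rho$, but elsewhere they can be far apart. For example, $\sr=1$ and $\sC=0$ give $L=\rho$ and $U=2\sqrt\rho-\rho$. A second algorithm in~\cite{FT23} narrows the gap, mainly for one resource, under the extra assumption that the consumptions have total variation $o(T)$. This leaves the question:
\begin{quote}
\emph{What is the best ratio for approximately stationary BwK? Does it depend on the number of resources, and can it be achieved without knowing how stationary the input is?}
\end{quote}

\subsection{Our Results}

\textbf{The Optimal Ratio.} Our main result determines $\alpha^*$ up to absolute constants.

\begin{theorem}[Optimal Ratio]\label{thm:main}
For all $\rho\in(0,1]$, $\sr,\sC\in[0,1]$ and $d\ge1$, we have $\alpha^*=\Theta(F)$, where
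\[
F:=\rho+\sr\sC+\min\Big\{\frac{\sr}{d},\ \sqrt{\frac{\sr\rho}{\ln 2d}}\Big\}.
\]
Ratio $\Omega(F)$ is achieved by a robust polynomial-time algorithm that does not know $\sr,\sC$ and has ratio $1$ when $\sr=\sC=1$. The bound $O(F)$ holds even for oblivious adversaries, full feedback, and known $\sr,\sC$.
\end{theorem}

(See \S\ref{sec:main} for the algorithm and \S\ref{sec:hard} for the hard instances.) So neither bound in~\eqref{eq:FT} has the right order in general. In the example $\sr=1$, $\sC=0$, the ratio is of order $\sqrt{\rho/\ln2d}$ until $d$ is roughly $\rho^{-1/2}$. It is then of order $1/d$, until it reaches $\rho$ at $d=1/\rho$. We assume nothing about the total variation. Our additive error is $\widetilde O(Kd\rho^{-3}T^{3/4})$, whose dependence on $T$ is worse than the $\widetilde O(\sqrt T)$ that comes with $L$ in~\cite{FT23}.

\medskip\noindent\textbf{Exact Ratios.} In three regimes we also find the constant. Define
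\[
\kappa:=\frac{d}{1+(d-1)\sC},\qquad U':=\rho+\sr\Big(\frac1\kappa-\rho\Big)^+=\rho+\sr\Big(\sC+\frac{1-\sC}{d}-\rho\Big)^+ .
\]

\begin{theorem}[Exact Ratios]\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(i)] We always have $L\le\alpha^*\le U'\le L+1/d$. In particular, $\lim_{d\to\infty}\alpha^*=L$.
\item[(ii)] If $d=1$ and $U\le1/2$, then $\alpha^*=U$.
\item[(iii)] If $\sr\le\kappa\rho$ and $U'\le1/2$, then $\alpha^*=U'$.
\end{enumerate}
\end{theorem}

Thus $L$ is exactly the best guarantee that does not depend on $d$, while $U$ is the right answer for one resource.

\medskip\noindent\textbf{Relaxing Robustness.} The upper bounds above use the requirement that the adversarial ratio be exactly $\rho$. If we relax it slightly and know the stationarity, the dependence on $\sr\sC$ improves exponentially.

\begin{theorem}[Nearly Robust Algorithms]\label{thm:relax}
Given $\eps,\sigma\in(0,1]$, there is an algorithm with ratio $(1-\eps)\rho$ against every adversary, and ratio $\eps/(32\ln(8d/\sigma^2))$ against every $(\sr,\sC)$-stationary adversary with $\sr\sC\ge\sigma$.
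\end{theorem}

(See \S\ref{sec:relax}.) We do not claim that this last trade-off is tight.

\subsection{Our Techniques}

\paragraph{The hard instances.}
As observed in~\cite{FT23}, a robust algorithm must \emph{pace}: it cannot spend faster than $\rho$ per round on any prefix, since much larger rewards might follow. It might still hope to save a resource now and use it later. Our main construction shows that it can be prevented from saving as well. In each of $d$ phases we offer wasteful actions, and frugal actions with slightly smaller rewards. The input could end after any phase, and the algorithm has no slack in its adversarial guarantee, so it must play the wasteful ones. This gives the term $\sr/d$.

\paragraph{The algorithm.}
The basic routine uses dual prices to match, in each short period, the best solution that spends at rate $\rho$. A sharp analysis of this routine gives Theorem~\ref{thm:exact}. It is weak when the benchmark uses different resources at different times, and for that case we need savings.

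Let $\rmax$ be the largest expected reward, and measure time so that the horizon is $N$. We show that once the optimum exceeds a constant times $d\rho\rmax N$, even half of the pacing reward is enough for robustness. From then on the algorithm can safely save half of its income. It spends the savings in \emph{campaigns}, which use exponential prices tuned to a guess of the optimum.

Guessing the optimum normally costs a logarithm of its range, because the budget must be divided among the guesses. Here it costs only a constant. The optimum needs time $G/\rmax$ to grow by $G$, and the savings from that time pay for the next guess. The campaigns therefore earn about $\OPT^2/(\rmax N\ln2d)$, while pacing earns about $\rho\sr\rmax N$. The geometric mean of the two is the square-root term in $F$.

\subsection{Further Related Work}

Adversarial BwK with general budgets was studied by Immorlica et al.~\cite{ISSS22}, who estimate the optimum online and restart as it grows. Kesselheim and Singla~\cite{KS20} showed that a loss of $\Theta(\log d)$ is optimal when the optimum is known. Our campaigns follow their approach and the exponential prices of~\cite{AAP93}, and the instance in \S\ref{sec:tree} adapts their halving construction. Argue et al.~\cite{AGMS22}, building on~\cite{AD15}, run a price routine at a fixed scale inside an outer rule that picks the scale for each interval. Our algorithm has the same two levels, and Lemma~\ref{lem:campaign} uses a two-case argument like their single-interval analysis.

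Benchmarks that follow a spending plan are studied in~\cite{BLM25,SCM25,BLM26}. Lemma~\ref{lem:pacer} is a variant of these guarantees; we prove it because we need it on every interval and with varying shares. Other nonstationary models appear in~\cite{LJL22,ZC24}. The latter obtains a ratio logarithmic in the range of reward-to-consumption ratios, for piecewise-stationary inputs.

\section{Model and Notation}\label{sec:model}

In round $t$ the adversary sees the history and chooses a distribution for the rewards $R^t(a)\in[0,1]$ and consumptions $C^t(a)\in[0,1]^d$ of all actions $a$. The algorithm picks an action and observes only that action's outcome. One action is \emph{null}, with no reward or consumption. The game ends when some resource would exceed $B=\rho T$, and that round is not counted.

Let $r^t(a)$ and $c^t(a)$ be the expectations given the history. We extend them linearly to the set $\Delta$ of distributions over actions. Because of the null action, $zy\in\Delta$ whenever $y\in\Delta$ and $z\in[0,1]$. The adversary is $(\sr,\sC)$-stationary if, on every history,
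\[
r^t(a)\ge\sr\, r^{t'}(a)\quad\text{and}\quad c^t_i(a)\ge\sC\, c^{t'}_i(a)\qquad\text{for all }t,t',a,i .
\]
The benchmark is
\[
\FD:=\max\Big\{\textstyle\sum_{t\le\tau}r^t(y)\ :\ \tau\le T,\ y\in\Delta,\ \sum_{t\le\tau}c^t(y)\le B\ones\Big\}.
\]
We fix $\rho$ and $d$. An algorithm has \emph{ratio $\alpha$} on a class of adversaries if, for each fixed $K$, its reward $\mathrm{REW}$ satisfies $\E[(\alpha\FD-\mathrm{REW})^+]=o(T)$ uniformly over the class.

\paragraph{Periods.}
We assume $T=N^2$; rounding $T$ down to a square costs only $O(\sqrt T)$. Divide time into $N$ \emph{periods} of $N$ rounds. Through \S\ref{sec:main}, all rewards and consumptions are divided by $N$, so the budget is $\beta:=\rho N$. Let $r_j,c_j$ be the averages of $r^t,c^t$ over period $j$. They inherit the stationarity inequalities, also for distributions $y$. Define $\rmax:=\max_{j,a}r_j(a)\le 1$ and
\[
\OPT_k:=\max\Big\{\textstyle\sum_{j\le m}r_j(y)\ :\ m\le k,\ y\in\Delta,\ \sum_{j\le m}c_j(y)\le\beta\ones\Big\},\qquad \OPT:=\OPT_N .
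\]
Truncating a feasible solution keeps it feasible. Hence $\FD\le N(\OPT+1)$ and
\begin{equation}\label{eq:incr}
0\le\OPT_k-\OPT_{k-1}\le\max_a r_k(a)\le\rmax .
\end{equation}
We measure errors by $\xi:=c_0Kd\rho^{-2}\sqrt{N\ln(2KdT)}$, for a large absolute constant $c_0$. We may assume $\xi\le N$, as the guarantees are vacuous otherwise. Our algorithms play only the first $n:=N-\lceil8\sqrt N/\rho^2\rceil$ periods. Note that $N-n\le\xi/2$, so $n\ge N/2$.

\paragraph{Playing against prices.}
Each round is an \emph{exploring} round with probability $N^{-1/2}$, and then we play a uniformly random action. We give up if the number of such rounds would exceed $2N^{3/2}$, so they consume at most $2\sqrt N$.

The other rounds are divided at random between at most two subroutines, according to \emph{shares} fixed at the start of the period. Unassigned rounds are null. In each period a subroutine either \emph{idles}, meaning that it plays null, or \emph{posts a price} $p\in\mathbb R^d_{\ge0}$ with $\|p\|_1\le1/\rho$. In the latter case it runs a fresh copy of the bandit algorithm Exp3.P on the payoffs $R^t(a)-\ip{p}{C^t(a)}$. We write $W_j\in[0,1]$ and $S_j\in[0,1]^d$ for its realized reward and consumption in period $j$.

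\begin{lemma}[Good Event]\label{lem:good}
With probability at least $1-1/T$, we never give up and the following hold.
\begin{enumerate}
\item[(a)] Whenever a subroutine with share $w$ posts price $p$ in period $j$,
\[
W_j-\ip{p}{S_j}\ \ge\ w\max_{y\in\Delta}\big(r_j(y)-\ip{p}{c_j(y)}\big)-\frac{\xi}{2N}.
\]
\item[(b)] After each period $k$ we can compute an estimate $\hO_k$, nondecreasing in $k$, with $|\hO_k-\OPT_k|\le\xi$.
\end{enumerate}
\end{lemma}

The proof is routine and appears in Appendix~\ref{app:good}. All bounds on rewards in \S\ref{sec:pace} and \S\ref{sec:main} are on this event. The bounds on consumption always hold.

\section{Pacing and the Exact Ratios}\label{sec:pace}

The target of our first subroutine is the best reward available in period $j$ at spending rate $\rho$:
\[
V_j:=\max\{r_j(y)\ :\ y\in\Delta,\ c_j(y)\le\rho\ones\}\ \le\ 1 .
\]

\subsection{Algorithm}

\begin{algorithm}[h]
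\caption{\Pacer, run with shares $w_1,w_2,\dots$}
\begin{algorithmic}[1]
\State $p_1\gets0$
\For{period $j=1,2,\dots$}
\State post $p_j$ if $\|p_j\|_1<1/\rho$, and idle otherwise
\State $p_{j+1}\gets\big(p_j+(S_j-w_j\rho\ones)/\sqrt N\big)^+$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Guarantee of \Pacer]\label{lem:pacer}
\Pacer{} consumes at most $\rho\sum_jw_j+2\sqrt N/\rho$ of each resource. On every interval $I$ of periods, it earns at least $\sum_{j\in I}w_jV_j-\xi$.
\end{lemma}

\begin{proof}
Let $h_j:=S_j-w_j\rho\ones\in[-1,1]^d$. Prices do not rise in idle periods, so $\|p_j\|_\infty\le1/\rho+1\le2/\rho$. The update gives $\sum_{j\le k}h_j\le\sqrt N\,p_{k+1}$, which is the first claim.

For the second claim, we show that every period satisfies
\begin{equation}\label{eq:period}
W_j\ \ge\ w_jV_j+\ip{p_j}{h_j}-\xi/(2N).
\end{equation}
If a price is posted, apply Lemma~\ref{lem:good}(a) to the optimizer of $V_j$, for which $\ip{p_j}{c_j(y)}\le\rho\|p_j\|_1$. If the period is idle, then $w_jV_j+\ip{p_j}{h_j}=w_j(V_j-\rho\|p_j\|_1)\le0$.

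Finally, $\|p_{j+1}\|_2^2\le\|p_j\|_2^2+2\ip{p_j}{h_j}/\sqrt N+d/N$. Telescoping over $I$ gives
\[
\sum_{j\in I}\ip{p_j}{h_j}\ge-(2d/\rho^2+d/2)\sqrt N\ge-\xi/2 .
\]
Summing~\eqref{eq:period} over $I$ completes the proof.
\end{proof}

\subsection{Analysis}

We now compare $\sum_jV_j$ with $\OPT$. These are deterministic statements about the sequence $(r_j,c_j)_j$, so the adaptivity of the adversary plays no further role.

\begin{lemma}[Basic Bounds]\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] For any input, $V_j\ge\rho\max_ar_j(a)\ge\rho(\OPT_j-\OPT_{j-1})$.
\item[(b)] For any input, if $\OPT_k>16d\rho\rmax N$ then $\sum_{j\le k}V_j\ge4\rho\,\OPT_k$.
\item[(c)] For stationary inputs, every $j$ has $V_j\ge\rho\sr\rmax$ and $V_j\ge\sr\sC\OPT/N$. Moreover, $\sum_{j\le N}V_j\ge L\cdot\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Playing any action with probability $\rho$ is feasible for $V_j$. Now use~\eqref{eq:incr}.

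(b) Since $\OPT_k\le\rmax N$, the hypothesis forces $\rho<1/16$. Let $(y,m)$ attain $\OPT_k$. We have $\sum_{j\le m}\|c_j(y)\|_\infty\le d\rho N$, so at most $8d\rho N$ periods $j\le m$ have $\|c_j(y)\|_\infty>1/8$. These contribute at most $\OPT_k/2$. In the other periods $8\rho y$ is feasible, so $V_j\ge8\rho\,r_j(y)$.

(c) The first bound follows from (a), applied to the action that attains $\rmax$. Let $(y,m)$ attain $\OPT$, and let $x:=m/N$. Comparing any period $j$ with the average of the first $m$ periods gives
\begin{equation}\label{eq:compare}
x\sC\,c_j(y)\le\rho\ones\qquad\text{and}\qquad r_j(y)\ge\sr\OPT/m .
\end{equation}
Hence $V_j\ge\max\{\rho,x\sC\}\,r_j(y)$, which implies the second bound. Also, $\sum_{j\le N}r_j(y)\ge(1-\sr+\sr/x)\OPT$. The third bound follows because
\[
\max\{\rho,x\sC\}\,(1-\sr+\sr/x)\ \ge\ (1-\sr)\rho+\sr\max\{\rho,\sC\}\ =\ L. \qedhere
\]
\end{proof}

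The next lemma gives the exact constants.

\begin{lemma}[Sharp Bound]\label{lem:sharp}
Suppose that $\alpha\le\min\{1/2,1/\kappa\}$ and
\begin{equation}\label{eq:hyp}
\alpha\ \le\ z+\sr\max\{\rho,\sC z\}\Big(\frac1{\kappa z}-1\Big)\qquad\text{for all }z\in[\rho,\alpha].
\end{equation}
Then $\sum_{j\le N}V_j\ge\alpha\,\OPT$ on stationary inputs.
\end{lemma}

\begin{proof}
Assume $\OPT>0$ and let $(y,m)$ attain it. Rescale the rewards so that $v_j:=r_j(y)\in[\sr,1]$ for all $j$. Define
\[
u_j:=\|c_j(y)\|_\infty/\rho,\qquad z_j:=\min\{1,1/u_j\},\qquad g:=\min_{j\le N}z_j .
\]
Then $V_j\ge z_jv_j$, so we are done if $g\ge\alpha$. Assume $g<\alpha$. Then $g=1/\max_ju_j$, and stationarity gives $u_j\ge\sC/g$. Hence
\begin{equation}\label{eq:g}
g\ge\max\{\rho,\sC z_j\}\qquad\text{for all }j .
\end{equation}

\emph{Step 1: $\sum_{j\le m}u_j\le\kappa N$.} Assign each period $j\le m$ to a resource that attains $\|c_j(y)\|_\infty$. Suppose resource $i$ gets $t_im>0$ periods, and that $y$ consumes $s_i$ of it in those periods. In each other period, $y$ consumes at least $\sC s_i/(t_im)$ of it. The budget constraint therefore gives $s_i\le\rho Nf(t_i)$, where $f(t):=t/(t+\sC(1-t))$ and $f(0):=0$. Since $f$ is concave and $\sum_it_i=1$, we get $\sum_{j\le m}u_j=\sum_is_i/\rho\le Ndf(1/d)=\kappa N$.

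\emph{Step 2: every period satisfies}
\begin{equation}\label{eq:pointwise}
v_j(z_j-\alpha)\ \ge\ \sr g\,(1-u_j/\kappa).
\end{equation}
There are three cases.
\begin{itemize}
\item If $u_j\le1$, the left side is at least $\sr(1-\alpha)\ge\sr g$, since $g<\alpha\le1/2$.
\item If $u_j>1$ and $z_j\le\alpha$, the left side is at least $z_j-\alpha$. Here $u_j/\kappa=1/(\kappa z_j)\ge1$, so~\eqref{eq:hyp} and~\eqref{eq:g} give the claim.
\item If $u_j>1$ and $z_j>\alpha$, the left side is at least $\sr(z_j-\alpha)\ge0$. This suffices when $u_j\ge\kappa$. Otherwise $z_j-\alpha\ge z_j-1/\kappa=z_j(1-u_j/\kappa)\ge g(1-u_j/\kappa)$.
\end{itemize}

Summing~\eqref{eq:pointwise} over $j\le m$ and using Step~1 gives $\sum_{j\le m}V_j\ge\alpha\OPT-\sr g(N-m)$. Each of the remaining $N-m$ periods has $V_j\ge\sr g$, which makes up the deficit.
\end{proof}

\begin{proof}[Proof of the guarantees in Theorem~\ref{thm:exact}]
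Run \Pacer{} with share $1$ for $n$ periods. Together with exploration, it consumes at most $\rho n+4\sqrt N/\rho\le\beta$. It earns at least $\sum_{j\le N}V_j-2\xi$. By Lemma~\ref{lem:basic} it is robust and has ratio $L$, as claimed in~(i).

For (ii) we have $\kappa=1$, and~\eqref{eq:hyp} holds for $\alpha=U$ by the definition of $U$.

For (iii), if $\kappa\rho\ge1$ then $U'=\rho$ and robustness suffices. Otherwise $U'\le1/\kappa$. On $[\rho,U']$, the right side of~\eqref{eq:hyp} is at least $z+\sr\rho(1/(\kappa z)-1)$. This equals $U'$ at $z=\rho$, and it is nondecreasing for $z\ge\rho$ because $\sr\le\kappa\rho$. So Lemma~\ref{lem:sharp} applies with $\alpha=U'$.
\end{proof}

\section{An Optimal Robust Algorithm}\label{sec:main}

We first give a subroutine that spends a lump sum well, provided it knows the scale of the optimum. We then show how to fund it and how to choose the scale.

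\subsection{Algorithm for a Single Campaign}

A campaign takes a range $0<\Glo\le\Ghi\le N$ and a budget $b\ge\Lambda$, where $\Lambda:=\ln(2d\Ghi/\Glo)$. Let $\eta:=\Lambda/b\le1$.

\begin{algorithm}[h]
\caption{$\Campaign(\Glo,\Ghi,b)$}
\begin{algorithmic}[1]
\For{each period after the launch}
\State $p_i\gets\frac{\Glo}{4d\beta}\,e^{\eta s_i}$, where $s_i$ is the amount of resource $i$ used by this campaign so far
\State post $p$ if $\beta\|p\|_1<\Ghi/2$, and idle otherwise
\EndFor
\end{algorithmic}
\end{algorithm}

Posted prices satisfy $\|p\|_1<N/(2\beta)<1/\rho$, as \S\ref{sec:model} requires.

\begin{lemma}[Guarantee of \Campaign]\label{lem:campaign}
A campaign consumes at most $b+1$ of each resource. Suppose it has share $w$ throughout an interval $I$ that starts at its launch. Suppose also that some $y\in\Delta$ and $G\in[\Glo,\Ghi]$ satisfy $\sum_{j\in I}c_j(y)\le\beta\ones$ and $\sum_{j\in I}r_j(y)\ge G$. Then the campaign earns at least
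\[
G\cdot\min\Big\{\frac w2,\ \frac{b}{8\beta\Lambda}\Big\}-\xi .
\]
\end{lemma}

\begin{proof}
When a price is posted we have $e^{\eta s_i}<2d\Ghi/\Glo$, that is, $s_i<b$. One more period adds at most $1$, which proves the first claim. Let $p^*$ be the price after the last period of $I$. Prices never decrease, so $p_j\le p^*$ for $j\in I$.

\paragraph{Case 1 ($\beta\|p^*\|_1\ge G/2$):}
Initially $\beta\|p\|_1\le G/4$, so $\|p\|_1$ grew by at least $G/(4\beta)$. Since $e^x-1\le2x$ on $[0,1]$, its growth in period $j$ is at most $2\eta\ip{p_j}{S_j}$. Lemma~\ref{lem:good}(a) with the null action gives $W_j\ge\ip{p_j}{S_j}-\xi/(2N)$. So the reward is at least $G/(8\eta\beta)-\xi=Gb/(8\beta\Lambda)-\xi$.

\paragraph{Case 2 ($\beta\|p^*\|_1<G/2$):}
The campaign never idles in $I$. By Lemma~\ref{lem:good}(a), its reward is at least
\[
w\sum_{j\in I}\big(r_j(y)-\ip{p^*}{c_j(y)}\big)-\xi\ \ge\ w\,(G-\beta\|p^*\|_1)-\xi\ \ge\ wG/2-\xi. \qedhere
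\]
\end{proof}

\subsection{A Robust Algorithm via Saving}

Let $\Rew_k$ be the algorithm's total reward after period $k$. Let $G_k$ be the largest number in $\{1,2,4,\dots\}$ that is at most $\min\{\hO_k,N\}$, or $0$ if there is none. We set $\Rew_0=\hO_0=G_0=0$.

Algorithm~\ref{alg:main} saves only when two conditions hold. First, an \emph{alarm} must have signalled that pacing alone is falling behind. This protects the ratio on nearly i.i.d.\ inputs. Second, the algorithm must currently be meeting its adversarial guarantee.

\begin{algorithm}[h]
\caption{\textsc{PaceAndSave}}\label{alg:main}
\begin{algorithmic}[1]
\State start with the alarm off, no campaign, and savings $b\gets0$
\For{period $j=1,\dots,n$}
\State if the alarm is on and $\Rew_{j-1}\ge\rho\hO_{j-1}$, set $w_j\gets1/2$; otherwise set $w_j\gets1$
\State run \Pacer{} with share $w_j$, and the current campaign (if any) with share $1-w_j$
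\State $b\gets b+\rho(1-w_j)$
\State if $\Rew_j+2\xi<\frac{j}{2N}\hO_j$, turn the alarm on permanently
\If{$G_j>G_{j-1}$}
\State end the current campaign; if $b\ge\ln2d$, launch $\Campaign(G_j/2,G_j/2,b)$
\State $b\gets0$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Guarantee of \textsc{PaceAndSave}]\label{thm:alg}
Algorithm~\ref{alg:main} never exceeds the budget. With probability at least $1-1/T$, and up to an additive $O(\xi/\rho)$, its reward is at least:
\begin{enumerate}
\item[(i)] $\rho\,\OPT$ on every input;
\item[(ii)] $L\cdot\OPT$ on stationary inputs with $\sr\sC\ge1/2$;
\item[(iii)] $\Omega(F)\cdot\OPT$ on all stationary inputs.
\end{enumerate}
\end{theorem}

In the original units the additive error is $O(N\xi/\rho)=\widetilde O(Kd\rho^{-3}T^{3/4})$. Also, $L=1$ when $\sr=\sC=1$. So this proves the algorithmic half of Theorem~\ref{thm:main}.

\subsection{Analysis}

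\paragraph{Feasibility.}
There are at most $\log_2N+1\le2\sqrt N$ campaigns, and their budgets sum to at most $\rho\sum_j(1-w_j)$. By Lemmas~\ref{lem:pacer} and~\ref{lem:campaign}, the total consumption including exploration is at most $\rho n+6\sqrt N/\rho\le\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(i)]
Let $k$ be the last period with $w_k=1/2$, or $k=0$ if there is none. The test in line~3 and~\eqref{eq:incr} give $\Rew_k\ge\rho\OPT_k-2\xi$. Afterwards \Pacer{} has share $1$. By Lemmas~\ref{lem:pacer} and~\ref{lem:basic}(a), it earns at least $\rho(\OPT_n-\OPT_k)-\xi$ more. Finally, $\OPT_n\ge\OPT-\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(ii)]
Suppose the alarm is off at the start of period $k$. Then $w_j=1$ for all $j\le k$, and Lemma~\ref{lem:basic}(c) gives
\[
\Rew_k\ge\frac{k}{2N}\OPT-\xi\ge\frac k{2N}\hO_k-2\xi .
\]
So the alarm is never turned on, and the algorithm earns at least $\sum_{j\le N}V_j-2\xi\ge L\cdot\OPT-2\xi$.
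\end{proof}

Part (iii) rests on the next lemma, which does not need stationarity.

\begin{lemma}[Quadratic Guarantee]\label{lem:quad}
If $\OPT>512\,d\rho\rmax N$ and $\OPT\ge1000\,\xi/\rho$, then
\[
\Rew_n\ \ge\ \frac{\OPT^2}{2^{13}\,\rmax N\ln2d}-2\xi .
\]
\end{lemma}

\begin{proof}
Let $G$ be the power of two in $(\OPT/8,\OPT/4]$, so that $G>125\,\xi/\rho$. It suffices to show that $\Rew_n\ge G^2/(128\,\rmax N\ln2d)-2\xi$.

Let $k_0,k_1,k_2$ be the first periods after which $\hO$ is at least $G/2$, $G$ and $2G$. They exist because $\hO_n\ge\OPT-2\xi\ge2G$. If $k$ is the first period for one of these levels $\ell$, then Lemma~\ref{lem:good}(b) and~\eqref{eq:incr} give $\ell-\xi\le\OPT_k\le\ell+2\xi$. In particular $\hO_k<2\ell$, so $G_k=\ell$. It follows that the savings are reset at $k_0$, $k_1$ and $k_2$, and at no time in between. It also follows that
\begin{equation}\label{eq:gaps}
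\OPT_{k_0}\ge G/4,\qquad\OPT_{k_1}-\OPT_{k_0}\ge G/4,\qquad\OPT_{k_2}-\OPT_{k_1}\ge G/2 .
\end{equation}
By~\eqref{eq:incr}, both $k_0$ and $k_1-k_0$ are at least $G/(4\rmax)$.

\paragraph{Case 1 (alarm off after period $k_0$):}
Then $\Rew_{k_0}\ge\frac{k_0}{2N}\cdot\frac G2-2\xi\ge\frac{G^2}{16\rmax N}-2\xi$, which is enough.

\paragraph{Case 2 (alarm on after period $k_0$):}
For $k\ge k_0$ we have $\OPT_k\ge G/4>\OPT/32>16d\rho\rmax N$. The share of \Pacer{} is always at least $1/2$, so Lemmas~\ref{lem:pacer} and~\ref{lem:basic}(b) give
\[
\Rew_k\ \ge\ 2\rho\OPT_k-\xi\ \ge\ \rho(\OPT_k+\xi)\ \ge\ \rho\hO_k .
\]
Here the middle step uses $\rho\OPT_k\ge\rho G/4\ge2\xi$. Therefore $w_j=1/2$ for all $j>k_0$, and the savings at time $k_1$ are
\[
b=\frac\rho2(k_1-k_0)\ \ge\ \frac{\rho G}{8\rmax}\ \ge\ \xi\ \ge\ \ln2d .
\]
So $\Campaign(G/2,G/2,b)$ is launched, and it has share $1/2$ in periods $k_1+1,\dots,k_2$.

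Let $(y,m)$ attain $\OPT_{k_2}$. Its reward up to period $k_1$ is at most $\OPT_{k_1}$. By~\eqref{eq:gaps}, it earns at least $G/2$ on $I:=\{k_1+1,\dots,m\}$, and it consumes at most $\beta$ there. By Lemma~\ref{lem:campaign}, the campaign earns at least
\[
\frac G2\cdot\min\Big\{\frac14,\ \frac{G}{64\,\rmax N\ln2d}\Big\}-\xi .
\]
The second term attains the minimum because $G\le\rmax N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(iii)]
We may assume $\OPT\ge1000\,\xi/\rho$. Since $w_j\ge1/2$, Lemmas~\ref{lem:pacer} and~\ref{lem:basic}(c) give
\begin{equation}\label{eq:fallback}
\Rew_n+2\xi\ \ge\ \tfrac12\,\sr\sC\OPT\qquad\text{and}\qquad\Rew_n+2\xi\ \ge\ \tfrac12\,\rho\sr\rmax N .
\end{equation}
If $\OPT\le512\,d\rho\rmax N$, the second bound is at least $\sr\OPT/(1024d)$. Otherwise, take the geometric mean of the second bound and Lemma~\ref{lem:quad}. The unknown $\rmax$ cancels, and we get
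\[
\Rew_n+2\xi\ \ge\ \frac1{128}\sqrt{\frac{\sr\rho}{\ln2d}}\cdot\OPT .
\]
In both cases we obtain a constant fraction of the third term of $F$. Part (i) and the first bound in~\eqref{eq:fallback} give the other two terms.
\end{proof}

\subsection{Relaxing Robustness}\label{sec:relax}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Play uniformly random actions during the first $n_0:=\lceil\sqrt N\rceil$ periods. Let $\bar r,\bar c$ be the averages of $r_j,c_j$ over these periods, and let $\bar V:=\max\{\bar r(y):\bar c(y)\le\rho\ones\}$. With probability at least $1-1/T$, we obtain an estimate $\widehat G$ with $|\widehat G-N\bar V|\le\xi$ (see Appendix~\ref{app:good}).

In periods $n_0+1,\dots,n$, run \Pacer{} with share $1-\eps$. With share $\eps$, run a single campaign with
\[
\Glo=\sigma\widehat G/4,\qquad\Ghi=\min\{N,\widehat G/\sigma\},\qquad b=\eps\rho n,
\]
provided that $0<\Glo\le\Ghi$. Then $\Lambda\le\ln(8d/\sigma^2)$, which is at most $b$ for large $T$. The total consumption is at most $\rho n+8\sqrt N/\rho\le\beta$. By Lemmas~\ref{lem:pacer} and~\ref{lem:basic}(a), \Pacer{} earns $(1-\eps)\rho\OPT-O(\xi)$ on every input.

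Now let the input be stationary with $\sr\sC\ge\sigma$. We may assume $\OPT\ge8\xi/\sigma$. Averaging~\eqref{eq:compare} over the first $n_0$ periods gives $N\bar V\ge\sigma\OPT$. Conversely, if $y$ attains $\bar V$, then $\sC y$ is feasible for the whole horizon and earns at least $\sigma N\bar V$. Hence $\widehat G\in[\sigma\OPT/2,\,2\OPT/\sigma]$, and $G:=\OPT/2$ lies in $[\Glo,\Ghi]$.

The optimal solution earns at least $\OPT-2\xi\ge G$ in periods $n_0+1,\dots,n$. Since $b\ge\eps\beta/2$, Lemma~\ref{lem:campaign} shows that the campaign earns at least $\eps\OPT/(32\ln(8d/\sigma^2))-\xi$.
\end{proof}

\section{Impossibility Results}\label{sec:hard}

In this section time runs over $[0,1]$, and rewards, consumptions and numbers of plays are divided by $T$. Each budget is then $\rho$. An \emph{instance} is deterministic, does not depend on $T$, and is constant on each of finitely many phases. Rounding the phase boundaries changes all quantities by $O(1/T)$, which we ignore. The algorithm may see all outcomes after each round and may know $\sr,\sC$. We count plays and consumption only until the game ends, and write $s_i(t)$ for the consumption of resource $i$ up to time $t$.

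\subsection{Robustness Forces Pacing}

The following lemma isolates the argument behind the upper bound of~\cite{FT23}; see also~\cite{BG19}. A \emph{dummy} is an extra action with no reward or consumption. Let $D:=\lceil1/\rho\rceil$.

\begin{lemma}[Forced Pacing]\label{lem:forced}
Fix a robust algorithm and $\zeta\in(0,1)$, and let $\theta:=\zeta/(2D)$. Consider an instance with $D$ dummies and all rewards at most $\theta^D$. For every time $t$ and resource $i$, we have $\E\,s_i(t)\le\rho t+\zeta$ once $T$ is large enough.
\end{lemma}

\begin{proof}
Assume $t<1$. Replace the instance after time $t$ by $D$ phases of length $\ell:=(1-t)/D\le\rho$. In phase $m$, dummy $m$ has reward $\theta^{D-m}$ and consumes one unit of resource $i$ per round. All other rewards and consumptions are zero. Let $x_m$ be the expected number of plays of dummy $m$ in phase $m$.

The algorithm cannot distinguish this input from the one that becomes zero after phase $m$. On the latter, the optimum is at least $\ell\theta^{D-m}$, and the algorithm earns at most $\theta^{D-m+1}+x_m\theta^{D-m}$ in expectation. Robustness gives $x_m\ge\rho\ell-\theta-o(1)$. Hence
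\[
\E\,s_i(t)\le\rho-\sum_mx_m\le\rho t+\zeta/2+o(1). \qedhere
\]
\end{proof}

Adding dummies and multiplying all rewards by the constant $\theta^D$ preserves stationarity and ratios. So we describe the instances below without these changes, and use $\E\,s_i(t)\le\rho t+\zeta$ for any constant $\zeta>0$ that we like. A \emph{play} will mean a play of one of the listed actions.

\subsection{Robustness Prevents Saving}

\begin{lemma}\label{lem:stair}
For all values of the parameters, $\alpha^*\le U'$.
\end{lemma}

\begin{proof}
Let $x:=\min\{1,\kappa\rho\}$ and $\ell:=x/d$. Fix a small $\delta\in(0,1)$, and set $\delta_d:=\delta$ and $\delta_k:=\delta_{k+1}^2/4$ for $k<d$. There are $d$ actions $a_1,\dots,a_d$, and $[0,x]$ is divided into $d$ phases of length $\ell$. In phase $k$:
\begin{itemize}
\item action $a_j$ has reward $1-\delta_j$;
\item the \emph{wasteful} actions $a_1,\dots,a_k$ consume $1$ of each resource $i\ge k$, and $\sC$ of the others;
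\item the \emph{frugal} actions $a_{k+1},\dots,a_d$ consume $1$ of resource $k$, and $\sC$ of the others.
\end{itemize}
After time $x$, action $a_j$ has reward $\sr(1-\delta_j)$ and consumes $1$ of every resource. This instance is $(\sr,\sC)$-stationary.

Consider playing $a_k$ throughout phases $1,\dots,k$. Each resource $i<k$ is consumed at rate $1$ in phase $i$, each resource $i\ge k$ is consumed at rate $1$ in phase $k$, and all other rates are $\sC$. The total is $\ell(1+(k-1)\sC)\le\rho$, so this is feasible. Hence the optimum on the first $k$ phases is at least $k\ell(1-\delta_k)$.

Let $X_k$ be the expected number of plays in phases $1,\dots,k$. Let $q_k$ be the expected number of frugal plays in phase $k$, and let $Q_k:=q_1+\dots+q_k$. Every play in phases $1,\dots,k$ consumes a full unit of resource $k$, except for the frugal plays before phase $k$. So Lemma~\ref{lem:forced} with $\zeta=\delta_1/2$ gives
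\begin{equation}\label{eq:stair1}
X_k\ \le\ \rho k\ell+Q_{k-1}+\delta_1/2 .
\end{equation}
Next, for $k<d$, apply robustness to the input that becomes zero after phase $k$. A frugal play in phase $k$ earns at most $1-\delta_{k+1}$. So for large $T$,
\begin{equation}\label{eq:stair2}
X_k-\delta_{k+1}q_k\ \ge\ \rho k\ell(1-\delta_k)-\delta_1/2 .
\end{equation}
Since $\rho k\ell\le1$, these two inequalities imply $\delta_{k+1}q_k\le Q_{k-1}+2\delta_k$. We claim that $Q_{k-1}\le\delta_k$ for all $k\le d$. This holds for $k=1$ because $Q_0=0$, and inductively
\[
Q_k\ \le\ \delta_k+3\delta_k/\delta_{k+1}\ \le\ 4\delta_k/\delta_{k+1}\ =\ \delta_{k+1}.
\]
Thus $Q_{d-1}\le\delta$: the algorithm is almost never frugal.

By~\eqref{eq:stair1}, $X_d\le\rho x+2\delta$. Let $X'$ be the expected number of plays after time $x$. The budget of resource $d$ gives $X_d+X'\le\rho+\delta$. So the expected reward is at most
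\[
X_d+\sr X'\ =\ (1-\sr)X_d+\sr(X_d+X')\ \le\ \rho x+\sr\rho(1-x)+2\delta .
\]
The optimum is at least $x(1-\delta)$. Letting $\delta\to0$ gives $\alpha^*\le\rho+\sr\rho(1-x)/x=U'$.
\end{proof}

\subsection{The Square-Root Term}\label{sec:tree}

For completeness, we first recall the proof of the one-resource bound.

\begin{lemma}[\cite{FT23}]\label{lem:single}
For all values of the parameters, $\alpha^*\le U$.
\end{lemma}

\begin{proof}
Fix $z\in[\rho,1]$ and let $g:=\max\{\rho,\sC z\}\le z$. Use one action and one resource. Until time $z$ the reward is $1$ and the consumption is $\rho/z$. Afterwards they are $\sr$ and $\rho/g$. This instance is stationary, and its optimum is at least $z$.

Let $X,X'$ be the expected numbers of plays in the two phases. The budget gives $X'\le g(1-X/z)$, so the reward is at most $X+\sr g(1-X/z)$. This is nondecreasing in $X$, and Lemma~\ref{lem:forced} gives $X\le z^2+\zeta/\rho$. As $\zeta\to0$, the ratio is at most $z+\sr g(1-z)/z$.
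\end{proof}

\begin{lemma}\label{lem:tree}
Let $d\ge2$ and $J:=\lfloor\log_2d\rfloor$. If $\sC\le1/J$ and $\sr\ge\rho J$, then $\alpha^*\le5\sqrt{\sr\rho/J}+2\sr\sC$.
\end{lemma}

\begin{proof}
Let $x:=\sqrt{\sr\rho J}\in[\rho J,1]$. Define three consumption rates
\[
c_{\mathrm{lo}}:=\frac{\rho}{2x},\qquad c_{\mathrm{hi}}:=Jc_{\mathrm{lo}},\qquad c_{\mathrm{end}}:=\frac{\rho}{\max\{\rho,2x\sC\}} .
\]
The hypotheses give $\sC c_{\mathrm{end}}\le c_{\mathrm{lo}}\le c_{\mathrm{hi}}\le c_{\mathrm{end}}\le1$.

Index the actions, and $2^J$ of the resources, by strings in $\{0,1\}^J$. The other resources are not used. Draw $u\in\{0,1\}^J$ uniformly, and divide $[0,x]$ into $J$ equal phases. In phase $k$ every action has reward $1$. Action $a$ consumes $c_{\mathrm{hi}}$ of each resource with prefix $(u_1,\dots,u_{k-1},a_k)$, and $c_{\mathrm{lo}}$ of the rest. After time $x$, all rewards are $\sr$ and all consumptions are $c_{\mathrm{end}}$. For every $u$ this instance is stationary.

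The action that is the bitwise complement of $u$ uses each resource at rate $c_{\mathrm{hi}}$ in at most one phase. Up to time $x$ it consumes at most $c_{\mathrm{hi}}x/J+c_{\mathrm{lo}}x=\rho$. So the optimum is at least $x$.

The input through phase $k$ does not depend on $u_k$. Hence each play in phase $k$ consumes $c_{\mathrm{hi}}$ of resource $u$ with probability $1/2$. Apply Lemma~\ref{lem:forced} to each $u$ with resource $u$, and average. The expected number of plays before time $x$ is then at most $2(\rho x+\zeta)/c_{\mathrm{hi}}$, which tends to $4x^2/J$ as $\zeta\to0$. There are at most $\rho/c_{\mathrm{end}}\le\rho+2x\sC$ plays afterwards. Therefore
\[
\alpha^*\ \le\ \frac{4x}J+\frac{\sr\rho}x+2\sr\sC\ =\ 5\sqrt{\sr\rho/J}+2\sr\sC . \qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:exact}]
Lemmas~\ref{lem:stair} and~\ref{lem:single} complete the proof of Theorem~\ref{thm:exact}. Lemma~\ref{lem:stair} also gives
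\begin{equation}\label{eq:up}
\alpha^*\le\rho+\sr\sC+\sr/d .
\end{equation}
It remains to show that $\alpha^*=O\big(\rho+\sr\sC+\sqrt{\sr\rho/\ln2d}\big)$. For $d=1$, take $z=\max\{\rho,\sqrt{\sr\rho}\}$ in~\eqref{eq:FT} to get $U\le\rho+2\sqrt{\sr\rho}+\sr\sC$. For $d\ge2$ we have $J=\Theta(\ln2d)$, so we are done if Lemma~\ref{lem:tree} applies. If it does not, then $\sr/d\le\sr/J\le\max\{\sr\sC,\rho\}$, and~\eqref{eq:up} suffices.
\end{proof}

\appendix

\section{Useful Prior Results}

Besides the Azuma--Hoeffding and Chernoff bounds, we use the high-probability guarantee of Exp3.P~\cite{ACFS02}, in the form of~\cite[Theorem~3.2]{BC12}.

\begin{lemma}[Exp3.P]\label{lem:exp3}
Consider $N$ rounds of a $K$-armed bandit problem, with payoffs $X^t(a)\in[0,1]$ chosen by an adaptive adversary. For any given $\delta\in(0,1)$, the actions $a^t$ of Exp3.P satisfy
\[
\max_a\sum_tX^t(a)-\sum_tX^t(a^t)\le5.15\sqrt{NK\ln(K/\delta)}
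\]
with probability at least $1-\delta$.
\end{lemma}

\section{Missing Proofs from \S\ref{sec:model}}\label{app:good}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $\gamma:=N^{-1/2}$ and $\lambda:=\ln(2KdT)$. We choose the constants so that each deviation bound below fails with probability at most $(2KdT)^{-4}$, and take a union bound. The expected number of exploring rounds is at most $N^{3/2}$, so by the Chernoff bound we give up only with negligible probability. All martingales are stopped if this happens.

(a) Fix a period and a subroutine, and condition on the past, which fixes $w$ and $p$. Let $I^t$ indicate that round $t$ is given to this subroutine. We run Exp3.P in every round of the period on the payoffs
\[
X^t(a):=I^t\big(R^t(a)-\ip p{C^t(a)}\big)\in[-1/\rho,1],
\]
rescaled to $[0,1]$. When $I^t=0$, no feedback is needed. The payoffs of the actions it selects average to exactly $W_j-\ip p{S_j}$.

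For a fixed $a$, the conditional mean of $X^t(a)$ is $(1-\gamma)w\,(r^t(a)-\ip p{c^t(a)})$. By Lemma~\ref{lem:exp3} and the Azuma--Hoeffding bound,
\[
W_j-\ip p{S_j}\ \ge\ (1-\gamma)\,w\max_a\big(r_j(a)-\ip p{c_j(a)}\big)-O\big(\rho^{-1}\sqrt{K\lambda/N}\big).
\]
The maximum is at most $1$, so dropping the factor $1-\gamma$ costs at most $\gamma$. The total error is at most $\xi/(2N)$.

(b) If round $t$ explores and plays $a$, estimate $r^t(a)$ and $c^t(a)$ by $K/\gamma$ times the observed outcome. Otherwise estimate them by zero. These estimates are conditionally unbiased and at most $K/\gamma$. By the Azuma--Hoeffding bound, all their prefix sums, divided by $N$, have error at most
\[
e:=O\big((K/\gamma)\sqrt{T\lambda}/N\big)=O(K\sqrt{N\lambda}).
\]
Define $\hO_k$ in the same way as $\OPT_k$, but from the estimates. It is nondecreasing in $k$, and updating it takes one linear program per period.

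If $y$ is feasible for the true or the estimated program, then $\frac\beta{\beta+e}\,y$ is feasible for the other one. This scaling reduces the true reward by at most $Ne/\beta=e/\rho$. Passing between true and estimated rewards costs at most $e$. So $|\hO_k-\OPT_k|\le2e/\rho\le\xi$.
\end{proof}

The estimate in \S\ref{sec:relax} is obtained in the same way. At least $N^{3/2}$ rounds of uniform play estimate $\bar r$ and $\bar c$ to within $e'=O(K\sqrt\lambda\,N^{-3/4})$. The scaling argument, with budget $\rho$, then estimates $\bar V$ to within $2e'/\rho\le\xi/N$.

\end{document}
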